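\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\sign}{sign}
\newcommand{\bdmst}{\textup{\textsc{Bounded Degree MST}}}
\newcommand{\sdmst}{\textup{\textsc{Specified Degree MST}}}
\newcommand{\setmst}{\textup{\textsc{Set of Degrees MST}}}

\title{One Flow per Level Suffices\\ when Computing Degree-Bounded Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bojikian, Firbas, Ganian, Hoang and Szil\'agyi recently proved that a minimum-weight spanning tree obeying given degree bounds can be found in fixed-parameter time with respect to treedepth. Their proof designs an integer program that propagates connectivity partitions through an elimination tree.

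We give a much shorter proof, based on one observation: a spanning subgraph is connected exactly if, for every level of the elimination tree below the root, it carries a unit-capacity flow from that level to the levels above. The resulting program needs no partitions, has coefficients in $\{-1,0,1\}$, and has dual treedepth quadratic in the treedepth of the graph, where the earlier bound was exponential. We also shorten the accompanying W[1]-hardness proof for arbitrary sets of admissible degrees.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Computing a minimum spanning tree becomes NP-hard once the degrees of the tree are restricted, since a spanning tree of maximum degree two is a Hamiltonian path. Bojikian, Firbas, Ganian, Hoang and Szil\'agyi~\cite{fine} studied three forms of this task. Each vertex receives an upper bound on its degree in \bdmst, an exact degree in \sdmst, and a set of admissible degrees in \setmst. They showed that the three problems behave alike under treewidth, pathwidth, cutwidth and clique-width.

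In a subsequent paper~\cite{source}, the same authors found that treedepth separates the problems. Their main algorithmic result is the following.

\begin{theorem}[\cite{source}]
\label{thm:td}
\bdmst\ with arbitrary integer edge weights is fixed-parameter tractable when parameterized by the treedepth of the input graph.
\end{theorem}

Their proof expresses the problem as an integer linear program (ILP) with small coefficients and small dual treedepth, and then calls the algorithm of Kouteck\'y, Levin and Onn~\cite{KLO}. The work lies in forcing the selected edges to form a tree. For this, the program of~\cite{source} chooses at each vertex a partition of its ancestors, and links these partitions by projection, cut and rank constraints. Its correctness rests on eleven lemmas, including an induction over the elimination tree.

\paragraph{Contributions.}
We prove Theorem~\ref{thm:td} with an ILP whose correctness follows from one short lemma. A spanning subgraph with $n-1$ edges is a tree as soon as it is connected, and connectivity can be certified by flows. The usual flow certificates do not help here: routing everything to the root as a single commodity requires coefficients as large as $n-1$, while using one commodity per vertex creates about $n$ constraints at every vertex.

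The remedy is to ask for less. It suffices that each vertex other than the root reaches \emph{some} vertex above it in the elimination tree. A path doing so can stay in the subtree of its starting vertex until its last step. Paths that start on the same level therefore never share an edge, and together they form a single flow of unit capacity. Table~\ref{tbl:compare} compares the resulting program with the earlier one.

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|c|c}
 & ILP of~\cite{source} & This paper\\
\hline
Certificate for being a tree & partitions, cuts and ranks & $k-1$ flows and an edge count\\
Bound on the coefficients & $k$ & $1$\\
Bound on the dual treedepth & $2^{O(k\log k)}$ & $(k+1)^2$
\end{tabular}
\caption{The two encodings, for an elimination tree of height $k$.}
\label{tbl:compare}
\end{table}

We solve the program with the same general ILP theorem as~\cite{source}, and we use no lemma of that paper. Only a special case of the ILP theorem is needed, and Appendix~\ref{app:ilp} proves it for readers who prefer to take nothing on trust.

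The separation in~\cite{source} is completed by a lower bound. We include a shortened version of its proof, which is independent of the rest of the paper.

\begin{theorem}[\cite{source}]
\label{thm:hard}
\setmst\ is \textup{W[1]}-hard when parameterized by treedepth plus feedback vertex number, even if the graph is unweighted and no vertex has more than two admissible degrees.
\end{theorem}

\paragraph{Related Work.}
Attacking Theorem~\ref{thm:td} through dual treedepth is the idea of~\cite{source}. Earlier, Onn~\cite{Onn} arranged degree constraints along an elimination tree, with edge counts on top, to optimize over subgraphs that need not be connected. Multicommodity flow formulations of spanning trees go back to Wong~\cite{Wong}. The closest relative of our encoding that we know is due to Aprile, Fiorini, Huynh, Joret and Wood~\cite{Aprile}. They obtain small extended formulations of the forest polytope by deleting separator vertices recursively, using one copy of Martin's orientation constraints~\cite{Martin} for each deleted vertex. They certify acyclicity rather than connectivity, and they do not consider degree bounds or dual treedepth.

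\paragraph{Paper Organization.}
Section~\ref{sec:prelim} fixes notation and states the ILP theorem. Theorem~\ref{thm:td} is proved in Section~\ref{sec:fpt} and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:conclusion} notes some extensions.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, $N(v)$ is the neighborhood of $v$ in the input graph, and $[m]=\{1,\dots,m\}$. We write $|I|$ for the binary encoding length of the instance at hand.

\paragraph{Problem Definitions.}
An instance of \bdmst\ consists of a graph $G=(V,E)$, bounds $D\colon V\to\mathbb N_0$ and weights $\omega\colon E\to\mathbb Z$. The task is to find a spanning tree $T$ of minimum weight subject to $\deg_T(v)\le D(v)$ for all $v\in V$, or to report that none exists. In \sdmst\ the condition is $\deg_T(v)=D(v)$. In \setmst, each $D(v)$ is a set and the condition is $\deg_T(v)\in D(v)$. A tree satisfying the relevant condition \emph{respects} $D$.

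\paragraph{Graph Parameters.}
An \emph{elimination forest} of a graph is a rooted forest on the same vertices in which, for every edge of the graph, one endpoint is an ancestor of the other. If it is connected, as it must be for a connected graph, it is an \emph{elimination tree}. Its \emph{height} is the largest number of vertices on a root-to-leaf path. The \emph{treedepth} $\td(G)$ is the least height of an elimination forest of $G$, and a forest of this height can be computed in time $2^{O(\td(G)^2)}|V|^{O(1)}$~\cite{Reidl}. The \emph{feedback vertex number} is the least size of a vertex set meeting all cycles.

\paragraph{Integer Programs.}
The \emph{dual graph} of a matrix has the rows as vertices, and two rows are adjacent if some column is nonzero in both. Its treedepth is the \emph{dual treedepth} of the matrix. The following is a special case of~\cite[Theorem~6]{KLO}, with the running time given in~\cite{KPW}.

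\begin{proposition}[\cite{KLO,KPW}]
\label{prop:ilp}
Given a matrix $A\in\{-1,0,1\}^{M\times N}$, integer vectors $b$ and $w$, and an elimination tree of height $d$ of the dual graph of $A$, one can find an optimal solution of
\[
\min\{w^{\top}z : Az=b,\ z\in\{0,1\}^N\},
\]
or detect infeasibility, in time $2^{2^{O(d)}}|I|^{O(1)}$.
\end{proposition}

\section{FPT by Treedepth}
\label{sec:fpt}

In this section we prove Theorem~\ref{thm:td}. We first describe connectivity in terms of flows, and then turn this description into an ILP.

\subsection{Setup for the Algorithm}

Fix an instance $(G,D,\omega)$ with $G=(V,E)$ and $n=|V|$. We may assume that $G$ is connected and that $D(v)\le n$ for all $v$. Let $R$ be an elimination tree of $G$ with root $r$ and height $k=\td(G)$. The \emph{level} $\lev(v)$ is the number of vertices on the path from $r$ to $v$ in $R$, so $r$ is the only vertex on level~$1$. Let $R_v$ consist of $v$ and its descendants in $R$.

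Let $H$ be a spanning subgraph of $G$ and let $i\in\{2,\dots,k\}$. An \emph{$i$-flow in $H$} assigns a value $f(u,v)\in\{0,1\}$ to each ordered pair of vertices adjacent in $G$, such that $f(u,v)=0$ whenever $uv\notin E(H)$, and
\[
\sum_{u\in N(v)}\bigl(f(v,u)-f(u,v)\bigr)=
\begin{cases}
1&\text{if }\lev(v)=i,\\
0&\text{if }\lev(v)>i.
\end{cases}
\]
We call the left-hand side the \emph{net outflow} of $v$. Nothing is required of the vertices on levels less than $i$, which act as sinks.

\begin{lemma}
\label{lem:flow}
A spanning subgraph $H$ of $G$ is connected if and only if there is an $i$-flow in $H$ for every $i\in\{2,\dots,k\}$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Fix $i$. For each vertex $v$ on level $i$, follow a path in $H$ from $v$ to $r$ and stop at its first vertex outside $R_v$. Call the resulting directed path $P_v$. Its last vertex lies outside $R_v$ and has a neighbor in $R_v$. Since $R$ is an elimination tree, this vertex is a proper ancestor of $v$, so its level is less than $i$.

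Let $f$ be $1$ on the arcs of these paths and $0$ elsewhere. The sets $R_v$ with $\lev(v)=i$ partition the vertices of level at least $i$, and $P_v$ is the only one of the paths that meets $R_v$. Hence $v$ has net outflow $1$. Every other vertex of $R_v$ is either an inner vertex of $P_v$ or lies on no path, so its net outflow is $0$.

$(\Leftarrow)$ Suppose that a component $C$ of $H$ does not contain $r$. Let $i\ge2$ be the least level occurring in $C$, and take an $i$-flow in $H$. The net outflows of the vertices of $C$ add up to the number of level-$i$ vertices in $C$, which is positive. But no edge of $H$ leaves $C$, so all terms of this sum cancel, a contradiction.
\end{proof}

\subsection{ILP Formulation}

All variables are binary. Each edge $e=uv$ has a variable $x_e$ indicating whether it is selected, and variables $f_i(u,v)$ and $f_i(v,u)$ for $2\le i\le k$. We minimize $\sum_{e\in E}\omega(e)x_e$ subject to
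\begin{align}
\sum_{e\in E}x_e&=n-1, \label{eq:count}\\
\sum_{u\in N(v)}x_{uv}&\le D(v) &&(v\in V), \label{eq:deg}\\
\sum_{u\in N(v)}\bigl(f_i(v,u)-f_i(u,v)\bigr)&=
\begin{cases}1&\text{if }i=\lev(v)\\ 0&\text{if }i<\lev(v)\end{cases}
&&(v\in V,\ 2\le i\le\lev(v)), \label{eq:flow}\\
f_i(u,v)\le x_{uv},\qquad f_i(v,u)&\le x_{uv} &&(uv\in E,\ 2\le i\le k). \label{eq:cap}
\end{align}

\subsection{Proof of Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
For $x\in\{0,1\}^E$, let $H=(V,\{e:x_e=1\})$. Constraints \eqref{eq:flow} and \eqref{eq:cap} say that each $f_i$ is an $i$-flow in $H$. By Lemma~\ref{lem:flow}, they can be satisfied exactly if $H$ is connected. Adding \eqref{eq:count} and \eqref{eq:deg}, we see that $x$ extends to a feasible solution exactly if $H$ is a spanning tree that respects $D$. The objective value is the weight of $H$, so it remains to solve the ILP.

\emph{Normalizing the ILP.} Every inequality has slack at most $n$, so we turn it into an equation by adding $n$ new binary variables to its smaller side. Each new variable occurs in only one constraint, so the dual graph does not change. The program has polynomial size, and all entries of its constraint matrix lie in $\{-1,0,1\}$.

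\emph{Bounding the dual treedepth.} Each vertex $v$ has at most $k$ constraints of types \eqref{eq:deg} and \eqref{eq:flow}, and each edge has at most $2k$ constraints of type \eqref{eq:cap}. We arrange all constraints in a rooted tree as follows. In $R$, replace every vertex by a downward path formed by its constraints. Put \eqref{eq:count} on top as the new root. For each edge, attach a path formed by its constraints as a new branch at the bottom of the path of its deeper endpoint. This tree has height at most $1+k^2+2k=(k+1)^2$.

A variable of an edge $uv$ occurs only in \eqref{eq:count} and in constraints of $u$, of $v$ and of $uv$. Since one of $u,v$ is an ancestor of the other in $R$, all these constraints lie on a single root-to-leaf path. We have thus built an elimination tree of the dual graph, and Proposition~\ref{prop:ilp} solves the ILP in time $2^{2^{O(k^2)}}|I|^{O(1)}$.
\end{proof}

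\section{W-Hardness for Sets of Degrees}
\label{sec:hard}

As in~\cite{source}, we reduce from the following problem. Given sets $P_1,\dots,P_\ell\subseteq\mathbb N_0^d$ and a vector $\tau\in\mathbb N_0^d$, with all numbers in unary, decide whether one can pick one vector from each $P_i$ so that the picked vectors sum to $\tau$. This is W[1]-hard when parameterized by $d$~\cite{GOR}. The root and the all-or-nothing gates below are taken from~\cite{source}. Our only change is to enforce the selection in the same way as the target, which makes their input and bridge vertices unnecessary.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Create \emph{targets} $t_1,\dots,t_d$, \emph{selectors} $s_1,\dots,s_\ell$, and a \emph{gate} $g_{i,p}$ for every $i\in[\ell]$ and $p\in P_i$. Join all of them to a new vertex $r$. For each gate $g_{i,p}$, add vertices of degree two, called its \emph{tokens}: one adjacent to $g_{i,p}$ and $s_i$, and, for each $j\in[d]$, exactly $p_j$ adjacent to $g_{i,p}$ and $t_j$. This graph $G$ has polynomial size. Give every token the degree set $\{1\}$, and let
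\[
D(r)=\{\deg_G(r)\},\quad D(s_i)=\{2\},\quad D(t_j)=\{1+\tau_j\},\quad D(g_{i,p})=\{1,\,2+\|p\|_1\}.
\]

A spanning subgraph meets the requirements of $r$ and of the tokens exactly if it consists of all edges at $r$ and one edge at each token. Every such subgraph is a spanning tree. The requirement of a gate says that it keeps all of its tokens or hands all of them to their other neighbors. The requirement of $s_i$ then says that exactly one gate $g_{i,p}$ with $p\in P_i$ hands over its tokens. The requirements of the targets say that the vectors of these gates sum to $\tau$. So the two instances are equivalent.

Deleting $r,t_1,\dots,t_d$ leaves a forest. Rooted at the selectors, it has height at most four (selector, token, gate, token). Hence $G$ has feedback vertex number at most $d+1$ and treedepth at most $d+5$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Lemma~\ref{lem:flow} concerns arbitrary spanning subgraphs, so the proof of Theorem~\ref{thm:td} adapts easily. Turning \eqref{eq:deg} into an equation solves \sdmst, and one more constraint per vertex allows any interval of degrees. If we also drop \eqref{eq:count}, we obtain a fixed-parameter algorithm for finding a minimum-weight connected spanning subgraph with degrees in prescribed intervals. We do not know whether the doubly exponential dependence on treedepth can be avoided.

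\appendix
\section{Solving the ILP}
\label{app:ilp}

For completeness, we prove Proposition~\ref{prop:ilp}. The argument is not new. It is the augmentation method for block-structured programs~\cite{HOR,KLO}, with the norm bound of~\cite{KPW}, specialized to binary variables. Call a set of columns \emph{balanced} if its sum is the zero vector.

\begin{lemma}
\label{lem:split}
Let $B$ be a matrix over $\{-1,0,1\}$ whose dual graph has an elimination forest of height at most $d$. Then every balanced set of columns can be partitioned into balanced sets of size at most $g_d=3^{2^d-1}$.
\end{lemma}

\begin{proof}
We use induction on $d$. Zero columns can be split off as singletons, which settles $d=0$. The nonzero entries of any other column lie in the rows of a single tree of the forest. So we may treat the trees separately, and assume that there is only one.

Ignoring the root row, induction gives a partition into parts of size at most $g=g_{d-1}$ whose sums vanish in all other rows. In the root row, the sums of the parts are integers in $[-g,g]$ with total zero. List the parts so that the next sum is nonnegative when the running total is at most zero, and negative otherwise. This is possible because the overall total is zero. All running totals lie in $[-g,g]$, so some nonempty run of at most $2g+1$ consecutive parts has total zero. Their union is balanced and has size at most $3g^2=g_d$. Remove it and repeat.
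\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ilp}]
\emph{A starting point.} If $|b_\rho|>N$ for some row $\rho$, the program is infeasible. Otherwise, add to each row $\rho$ exactly $|b_\rho|$ new binary variables with coefficient $\sign(b_\rho)$ and cost $\|w\|_1+1$. The dual graph is unchanged. Setting the new variables to $1$ and the old ones to $0$ is feasible, and an optimal solution uses a new variable only if the original program is infeasible. So we may assume that a feasible solution $z$ is known. From now on $A$, $w$ and $N$ refer to the enlarged program.

\emph{Small steps suffice.} Let $B$ have columns $B_j=(1-2z_j)A_j$, and let $c_j=(1-2z_j)w_j$. Flipping the coordinates of $z$ in a set $S$ preserves feasibility exactly if $S$ is balanced in $B$, and it changes the objective by the \emph{cost} $\sum_{j\in S}c_j$ of $S$. Suppose that $z$ exceeds the optimum by $\gamma>0$. By Lemma~\ref{lem:split}, the set where $z$ differs from an optimal solution splits into at most $N$ balanced sets of size at most $g_d$. One of them has cost at most $-\gamma/N$.

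We show below how to find a balanced set that is at least as cheap as every balanced set of size at most $g_d$. Flipping it multiplies $\gamma$ by at most $1-1/N$. As $\gamma$ is an integer not exceeding $\|w\|_1$, repeating this reaches an optimum within $O(N\log(\|w\|_1+2))$ rounds.

\emph{Finding a step.} The nonzero rows of a column lie on one root-to-leaf path of the elimination tree. Assign the column to the deepest of them, or to the root if there is none, and number the columns following a depth-first order of their assigned rows. The columns assigned to the subtree of a row $\rho$ form an interval $J_\rho$, which contains every column that is nonzero in $\rho$. Each column lies in at most $d$ of these intervals.

Let $Y_0=\{0\}$. For $j\in[N]$, let $Y_j$ be the set of integer vectors with entries in $[-g_d,g_d]$ that vanish in every row $\rho$ with $j\notin J_\rho$. Then $|Y_j|\le(2g_d+1)^d=2^{2^{O(d)}}$. If $S$ is balanced and $|S|\le g_d$, then $\sum_{h\in S\cap[j]}B_h\in Y_j$, because $j\notin J_\rho$ implies that $[j]$ contains all of $J_\rho$ or none of it.

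Form an acyclic digraph on the pairs $(j,y)$ with $y\in Y_j$. From $(j-1,y)$, add an arc of cost $0$ to $(j,y)$ and an arc of cost $c_j$ to $(j,y+B_j)$, whenever these pairs exist. Each path from $(0,0)$ to $(N,0)$ describes a balanced set of the same cost, and each balanced set of size at most $g_d$ is described by such a path. A cheapest path therefore gives the required set, in time $2^{2^{O(d)}}|I|^{O(1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aprile}
M.~Aprile, S.~Fiorini, T.~Huynh, G.~Joret and D.~R.~Wood.
Smaller extended formulations for spanning tree polytopes in minor-closed classes and beyond.
\emph{Electronic Journal of Combinatorics} 28(4):P4.47, 2021. arXiv:2106.11945.

\bibitem{fine}
N.~Bojikian, A.~Firbas, R.~Ganian, H.~P.~Hoang and K.~Szil\'agyi.
Fine-grained complexity of computing degree-constrained spanning trees.
In \emph{ICALP 2026}. arXiv:2503.15226.

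\bibitem{source}
N.~Bojikian, A.~Firbas, R.~Ganian, H.~P.~Hoang and K.~Szil\'agyi.
Not all degree constraints are created equal when computing spanning trees.
arXiv:2608.25530, 2026.

\bibitem{GOR}
R.~Ganian, S.~Ordyniak and C.~S.~Rahul.
Group activity selection with few agent types.
\emph{Algorithmica} 85, 2023. arXiv:1808.06954.

\bibitem{HOR}
R.~Hemmecke, S.~Onn and L.~Romanchuk.
$n$-fold integer programming in cubic time.
\emph{Mathematical Programming} 137:325--341, 2013.

\bibitem{KPW}
D.~Knop, M.~Pilipczuk and M.~Wrochna.
Tight complexity lower bounds for integer linear programming with few constraints.
In \emph{STACS 2019}. arXiv:1811.01296.

\bibitem{KLO}
M.~Kouteck\'y, A.~Levin and S.~Onn.
A parameterized strongly polynomial algorithm for block structured integer programs.
In \emph{ICALP 2018}. arXiv:1802.05859.

\bibitem{Martin}
R.~K.~Martin.
Using separation algorithms to generate mixed integer model reformulations.
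\emph{Operations Research Letters} 10(3):119--128, 1991.

\bibitem{Onn}
S.~Onn.
On degree sequence optimization.
\emph{Operations Research Letters} 48, 2020. arXiv:2003.05141.

\bibitem{Reidl}
F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil and S.~Sikdar.
A faster parameterized algorithm for treedepth.
In \emph{ICALP 2014}.

\bibitem{Wong}
R.~T.~Wong.
Integer programming formulations of the traveling salesman problem.
In \emph{IEEE International Conference on Circuits and Computers}, pages 149--152, 1980.

\end{thebibliography}
\end{document}
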